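\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A Macdonald Operator for Every Dominant Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Diejen and Emsiz attached to each small weight an explicit difference operator that acts diagonally on the Macdonald polynomials. We remove the smallness hypothesis. The operator of an arbitrary dominant weight is a sum over billiard paths, each weighted by a product of Macdonald's rank-one factors. It also factorizes into symmetrizers and fractional translations. This gives a complete system of generators for the algebra of Macdonald operators by one subtraction-free formula for all root systems. The dual Pieri formula has strictly positive coefficients for all $0<q,t<1$. The construction covers the Koornwinder polynomials as well.
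\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The Macdonald polynomials of a root system of rank $n$ \cite{mac:orthogonal} are the joint eigenfunctions of $n$ independent commuting difference operators. Cherednik obtained these operators from the double affine Hecke algebra \cite{che:double}. Writing down a complete system of generators in closed form, uniformly in the root system, is a separate problem; see \cite[Sec.~4.4]{mac:affine} and \cite[Sec.~1]{die-ems:generalized}.

Macdonald's own formulas cover the minuscule and quasi-minuscule weights. Complete systems were found by van Diejen for the nonreduced root systems \cite{die:commuting} and by van Diejen and Ito for $G_2$ \cite{die-ito:difference}. The work closest to ours is that of van Diejen and Emsiz \cite{die-ems:generalized}, who gave a uniform formula for the \emph{small} weights, that is, those whose pairing with every coroot is at most $2$. Their proof involves case-by-case computations, and their formula misses thirteen fundamental weights of the exceptional root systems, including six of the eight for $E_8$. The related formulas for monopole operators of general gauge groups in \cite{bfn:coulomb,sswx:quivers} also concern small weights. For arbitrary weights one has the alcove walk expansions of Ram and Yip \cite{ram-yip:combinatorial} and of Yip \cite{yip:littlewood}, and the Pieri formulas of \cite{die-ems:pieri}. By duality, Yip's product rule determines the coefficients of all the operators. It depends, however, on a reduced word in the affine Weyl group, with a crossing or a folding at each letter and separate weights for the foldings.

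Here we extend the formula of \cite{die-ems:generalized} to \emph{all} dominant weights (Theorem~\ref{main:thm}). Every term is still a translation multiplied by a product of factors $t^{-1/2}(1-tz)/(1-z)$, with no signs, further constants, or auxiliary choices. For a fundamental weight the operator is a product of at most twelve symmetrizers, separated by translations read off from a Farey sequence. The proof does not use the classification of root systems. The absence of signs leads to a Pieri formula that is positive term by term in the whole parameter range, and whose support we determine exactly (Theorem~\ref{pieri:thm}). We also show that two simplifications one might hope for are generically impossible. The shape of the coefficients in \cite{die-ems:generalized} forces the weight to be small, and a subtraction-free formula whose eigenvalue is a single orbit sum forces it to be minuscule (Proposition~\ref{sharp:prp}).

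The paths themselves are not new. They are the billiard paths of Kapovich, Leeb and Millson \cite{klm:triangle,kap-mil:path}. For a fundamental weight they are the combinatorial one-skeleton galleries of Gaussent and Littelmann \cite{gau-lit:one-skeleton}, which label the torus fixed points of a Bott--Samelson resolution of an affine Schubert variety. Our formula was suggested by localization on that resolution, although no geometry enters the proof. Compositions of Demazure operators along paths also occur in Webster's description of Coulomb branches \cite{web:koszul}. The three-step plan of the proof is Macdonald's, as in \cite{die-ems:generalized}.

Section~\ref{sec2} fixes the notation. Section~\ref{sec3} contains the operator and its properties, and Section~\ref{sec4} the Pieri formula. The three steps of the diagonalization are carried out in the appendix.

\section{Macdonald polynomials}\label{sec2}
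We follow the conventions of \cite{die-ems:generalized}. Let $R$ be an irreducible reduced crystallographic root system spanning a Euclidean space $E$ of dimension $n$. Write $W$ for its Weyl group, $R^+$ for the positive roots, $Q^+$ for their nonnegative integral span, $\mathcal C$ for the closed dominant chamber, $P$ for the weight lattice, and $P^+:=P\cap\mathcal C$. For $x\in E$, let $W_x$ be the stabilizer of $x$ and $R_x$ the set of roots orthogonal to $x$.

Let $S=R$ or $S=R^\vee$, and put accordingly $u_\alpha:=1$ or $u_\alpha:=\ip{\alpha}{\alpha}/2$. Then $\alpha_*:=\alpha/u_\alpha$ runs through $S$ as $\alpha$ runs through $R$. The weight and root lattices of $S^\vee$ are denoted by $\Lambda$ and $\Gamma$, and $\Lambda^+:=\Lambda\cap\mathcal C$. The lattices $P$ and $\Lambda$ carry the dominance orders of $R$ and $S^\vee$. We fix $0<q<1$ and $W$-invariant parameters $t_\alpha=t_{\alpha^\vee}\in(0,1)$, and set
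\[
q_\alpha:=q^{u_\alpha},\qquad \rho:=\tfrac12\sum_{\alpha\in R^+}\log_q(t_\alpha)\,\alpha_* .
\]

Elements of the group algebras $\C[P]$ and $\C[\Lambda]$ are viewed as functions on $E$ through $e^\lambda(x):=q^{\ip{\lambda}{x}}$. The orbit sums are $m_\lambda:=\sum_{\kappa\in W\lambda}e^\kappa$. The Weyl group, the translations $T_ye^\lambda:=q^{\ip{\lambda}{y}}e^\lambda$ ($y\in E$), and the antilinear involution $\overline{e^\lambda}:=e^{-\lambda}$ act on $\C[P]$ and on its quotient field $\C(P)$. Macdonald's inner product on $\C[P]$ is
\begin{equation}\label{ip:eq}
\ip{f}{g}_\Delta:=|W|^{-1}\int f\,\overline g\,\Delta,\qquad
\Delta:=\prod_{\alpha\in R}\Delta_\alpha,\qquad
\Delta_\alpha:=\frac{(e^\alpha;q_\alpha)_\infty}{(t_\alpha e^\alpha;q_\alpha)_\infty}.
\end{equation}
Here $(z;q)_\infty:=\prod_{k\geq0}(1-zq^k)$, and $\int$ is the constant term, i.e.\ the Haar integral over the compact torus with character group $P$.

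\begin{definition}[Macdonald Polynomials \cite{mac:orthogonal}]
For $\lambda\in P^+$, let $\mathcal M_{<\lambda}$ be the span of the $m_\mu$ with $\mu\in P^+$, $\mu<\lambda$. The polynomial $p_\lambda$ is the unique element of $m_\lambda+\mathcal M_{<\lambda}$ orthogonal to $\mathcal M_{<\lambda}$.
\end{definition}

The affine Weyl group $W\ltimes\Gamma$ is generated by the reflections in the \emph{walls} $\ip{\alpha_*}{y}=k$ ($\alpha\in R$, $k\in\Z$). We use three standard facts; see \cite[Ch.~V, \S3.3 and Ch.~VI, \S2]{bou:groupes} and \cite[Sec.~2.6]{mac:affine}.
\begin{itemize}
\item[(F1)] For $y\in E$, the root system $R[y]:=\{\alpha\in R\mid\ip{\alpha_*}{y}\in\Z\}$ has Weyl group $W[y]=\{w\in W\mid wy-y\in\Gamma\}$.
\item[(F2)] Each orbit of $W\ltimes\Gamma$ has exactly one point $y\in\mathcal C$ with $\ip{\alpha_*}{y}\leq1$ for all $\alpha\in R$.
\item[(F3)] For $\omega\in\Lambda^+$, the set $\Lambda(\omega):=\bigcup_{\mu\in\Lambda^+,\,\mu\leq\omega}W\mu$ is the intersection of $\omega+\Gamma$ with the convex hull of $W\omega$. It is the smallest saturated set containing $\omega$. (A set is saturated if along with $\nu$ it contains $\nu-j\alpha_*^\vee$ for all $\alpha\in R$ and all integers $0\leq j\leq\ip{\alpha_*}{\nu}$.)
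\end{itemize}

\section{The Macdonald operator of a dominant weight}\label{sec3}

\begin{definition}[Billiard Path]
For $\omega\in\Lambda^+$, let $B_\omega$ be the set of continuous paths $\pi:[0,1]\to E$ such that
\[
\pi(0)=0\quad\text{and}\quad \pi(s)\in sW\omega+\Gamma\quad\text{for all }s\in[0,1].
\]
\end{definition}

These are the paths obtained by folding the segment $[0,\omega]$ along walls. Folds can occur only at the \emph{break times} $0=s_0<s_1<\dots<s_\ell=1$. By definition, these are $0$, $1$, and the fractions $k/\ip{\alpha_*}{\omega}$ with $\alpha\in R^+$, $k\in\Z$ and $0<k<\ip{\alpha_*}{\omega}$.

\begin{lemma}\label{paths:lem}
\emph{a)} A path $\pi$ starting at $0$ belongs to $B_\omega$ if and only if it has a constant velocity $\eta_j$ on each interval $[s_j,s_{j+1}]$ and
\[
\eta_j\in W[y_j]\,\eta_{j-1}\quad(0\leq j<\ell),\qquad\text{where } y_j:=\pi(s_j),\quad \eta_{-1}:=\omega .
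\]
In particular, $B_\omega$ is finite.

\emph{b)} The endpoints of the paths in $B_\omega$ form the set $\Lambda(\omega)$. A path ending in $W\omega$ is straight.
\end{lemma}

\begin{proof}
a) Put $X(s,y):=\{\eta\in W\omega\mid y-s\eta\in\Gamma\}$. If $\eta\in X(s,y)$ and $w\in W$, then $y-sw\eta\equiv y-wy \pmod\Gamma$. With (F1) this gives
\begin{equation}\label{X:eq}
X(s,y)=W[y]\,\eta\quad\text{and}\quad R[y]=R[s\eta]\qquad\text{for }\eta\in X(s,y).
\end{equation}
If $s$ is not a break time, then $R[s\eta]=R_\eta$ and hence $X(s,y)=\{\eta\}$.

Let $\pi\in B_\omega$ and $a\in[0,1]$. Since $\Gamma$ is discrete and $W\omega$ is finite, we have $\pi(s)-s\eta=\pi(a)-a\eta$ whenever $s$ is close to $a$ and $\eta\in X(s,\pi(s))$. So near $a$ the quotient $(\pi(s)-\pi(a))/(s-a)$ takes its values in the finite set $X(a,\pi(a))$. By continuity it is constant on either side of $a$. Together with \eqref{X:eq}, this shows that the conditions are necessary. Conversely, they imply by induction on $j$ that $\eta_j\in X(s,\pi(s))$ for $s\in[s_j,s_{j+1}]$.

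b) The endpoint $\sum_j(s_{j+1}-s_j)\eta_j$ lies in $\omega+\Gamma$ and in the convex hull of $W\omega$. It has the length of $\omega$ only if all $\eta_j$ agree. If $\pi$ ends at $\nu$ and $0\leq j\leq\ip{\alpha_*}{\nu}$, then $\pi$ meets the wall $\ip{\alpha_*}{y}=\ip{\alpha_*}{\nu}-j$. Reflecting the rest of $\pi$ in that wall gives a path in $B_\omega$ ending at $\nu-j\alpha_*^\vee$. The set of endpoints is thus saturated and contains $\omega$, and (F3) applies.
\end{proof}

To the open half-space $\ip{\alpha_*}{y}>k$ ($\alpha\in R$, $k\in\Z$) we attach the factor
\[
v_{\alpha,k}:=v_\alpha(q_\alpha^ke^\alpha),\qquad v_\alpha(z):=t_\alpha^{-1/2}\,\frac{1-t_\alpha z}{1-z}.
\]
Let $c_{\alpha,k}(\pi)$ be the number of visits of $\pi$ to this half-space, i.e.\ the number of connected components of $\{s\in[0,1]\mid\ip{\alpha_*}{\pi(s)}>k\}$. The number of visits in excess of those of the straight segment from $0$ to $\pi(1)$ is
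\[
N_{\alpha,k}(\pi):=\begin{cases}c_{\alpha,k}(\pi)-1&\text{if }k<\max(0,\ip{\alpha_*}{\pi(1)}),\\ c_{\alpha,k}(\pi)&\text{otherwise.}\end{cases}
\]
These integers are nonnegative, and all but finitely many vanish. Our operator is
\begin{subequations}\label{D:eq}
\begin{equation}
D_\omega:=\sum_{\pi\in B_\omega}U_\pi\,V_{\pi(1)}\,T_{\pi(1)},
\end{equation}
where
\begin{equation}
V_\nu:=\prod_{\alpha\in R}\ \prod_{0\leq k<\ip{\alpha_*}{\nu}}v_{\alpha,k},\qquad
U_\pi:=\prod_{\alpha\in R,\,k\in\Z}v_{\alpha,k}^{\,N_{\alpha,k}(\pi)}.
\end{equation}
\end{subequations}
Equivalently, a path collects one factor each time it leaves a wall.

\begin{lemma}\label{depart:lem}
In the notation of Lemma~\ref{paths:lem},
\begin{equation}\label{depart:eq}
U_\pi V_{\pi(1)}=\prod_{j=0}^{\ell-1}\ \prod_{\substack{\alpha\in R[y_j]\\ \ip{\alpha_*}{\eta_j}>0}}v_{\alpha,\ip{\alpha_*}{y_j}} .
\end{equation}
\end{lemma}

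\begin{proof}
The exponent of $v_{\alpha,k}$ on the left is $c_{\alpha,k}(\pi)$ for $k\geq0$ and $c_{\alpha,k}(\pi)-1$ for $k<0$. It thus counts the components not containing $s=0$. Their left endpoints are the times $s<1$ at which $\ip{\alpha_*}{\pi(s)}=k$ and the outgoing velocity $\eta$ satisfies $\ip{\alpha_*}{\eta}>0$. Such an $s$ is a break time, because $\alpha\in R[s\eta]\setminus R_\eta$ by \eqref{X:eq}.
\end{proof}

We can now state our main result.

\begin{theorem}[Diagonalization]\label{main:thm}
For all $\omega\in\Lambda^+$ and $\lambda\in P^+$,
\begin{subequations}
\begin{equation}\label{ev:eq}
D_\omega p_\lambda=E_\omega(\lambda+\rho)\,p_\lambda,
\end{equation}
where
\begin{equation}\label{E:eq}
E_\omega:=\sum_{\pi\in B_\omega}\epsilon_\pi e^{\pi(1)},\qquad
\epsilon_\pi:=\prod_{\alpha\in R^+,\,k\in\Z}t_\alpha^{(N_{\alpha,k}(\pi)-N_{-\alpha,k}(\pi))/2}.
\end{equation}
Moreover, $E_\omega$ is $W$-invariant, so that
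\begin{equation}\label{Em:eq}
E_\omega=m_\omega+\sum_{\mu\in\Lambda^+,\,\mu<\omega}\epsilon_{\omega,\mu}m_\mu,\qquad
\epsilon_{\omega,\mu}:=\sum_{\pi\in B_\omega,\,\pi(1)=\mu}\epsilon_\pi .
\end{equation}
\end{subequations}
\end{theorem}

\begin{proof}
In the appendix we prove that (i) $D_\omega$ preserves $\C[P]^W$, that (ii) $D_\omega m_\lambda\in E_\omega(\lambda+\rho)m_\lambda+\mathcal M_{<\lambda}$, and that (iii) $D_\omega$ is symmetric for \eqref{ip:eq}. By (i) and (ii), the operator preserves $\C m_\lambda+\mathcal M_{<\lambda}$ and its subspace $\mathcal M_{<\lambda}$. By (iii) it then preserves the orthogonal complement $\C p_\lambda$, and (ii) gives the eigenvalue.

The invariance of $E_\omega$ is the case $\mu=0$ of Eq.~\eqref{dualpieri:eq} below, whose proof uses only \eqref{ev:eq} and \eqref{E:eq} from the present theorem. Eq.~\eqref{Em:eq} then follows from Lemma~\ref{paths:lem}b).
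\end{proof}

By a difference operator we mean a finite sum $\sum_{\nu\in\Lambda}A_\nu T_\nu$ with $A_\nu\in\C(P)$. The $T_\nu$ restrict to distinct ring homomorphisms $\C[P]^W\to\C(P)$. By Dedekind's lemma, a difference operator is therefore determined by its action on $\C[P]^W$. For $f\in\C[\Lambda]^W$, let $D[f]$ be the difference operator with eigenvalue $f(\lambda+\rho)$ on each $p_\lambda$. These operators form the algebra of Macdonald operators \cite{che:double,mac:affine}. It is isomorphic to $\C[\Lambda]^W$, since an element of $\C[\Lambda]$ is determined by its values on $\rho+P^+$.

\begin{corollary}[Complete System of Generators]\label{gen:cor}
The $D_\omega$, $\omega\in\Lambda^+$, commute and form a basis of the algebra of Macdonald operators. This algebra is freely generated by the $n$ operators attached to the fundamental weights of $S^\vee$. Furthermore,
\begin{equation}\label{Dm:eq}
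D[m_\omega]=\sum_{\mu_1<\dots<\mu_r=\omega}(-1)^{r-1}D_{\mu_1}\prod_{1\leq i<r}\epsilon_{\mu_{i+1},\mu_i},
\end{equation}
where the sum is over all chains in $\Lambda^+$ ending at $\omega$.
\end{corollary}

\begin{proof}
We have $D_\omega=D[E_\omega]$. By \eqref{Em:eq}, both the $E_\omega$ and the monomials in the fundamental ones are related to the orbit sums by unitriangular matrices. Inverting the first of these matrices gives \eqref{Dm:eq}.
\end{proof}

The set $B_\omega$ can be large, but the sum over it factorizes. For $d\geq1$, the subsystem $R[\omega/d]$ consists of the roots for which $d$ divides $\ip{\alpha_*}{\omega}$. On $W_\omega$-invariant $f\in\C(P)$ define the symmetrizer
\[
\Sigma_df:=\sum_{w\in W[\omega/d]/W_\omega}w\Bigl(f\prod_{\substack{\alpha\in R[\omega/d]\\ \ip{\alpha_*}{\omega}>0}}v_\alpha(e^\alpha)\Bigr).
\]

\begin{theorem}[Factorization]\label{fact:thm}
Let $d_j$ be the denominator of $s_j$ in lowest terms, so $d_0=1$. On $\C[P]^W$ one has
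\begin{equation}\label{fact:eq}
D_\omega=\Sigma_{d_0}T_{(s_1-s_0)\omega}\,\Sigma_{d_1}T_{(s_2-s_1)\omega}\cdots\Sigma_{d_{\ell-1}}T_{(s_\ell-s_{\ell-1})\omega}.
\end{equation}
\end{theorem}

This is proved in Step (i) of the appendix. Let $\theta\in R$ be such that $\theta_*$ is the highest root of $S$, and put $M:=\ip{\theta_*}{\omega}$. The weight $\omega$ is small if $M\leq2$ and minuscule if $M\leq1$. For $\omega$ fundamental, the break times form the Farey sequence of order $M\leq6$, so $\ell\leq12$. For instance, all fundamental weights with $M=3$ share the formula
\[
D_\omega=\Sigma_1T_{\omega/3}\,\Sigma_3T_{\omega/6}\,\Sigma_2T_{\omega/6}\,\Sigma_3T_{\omega/3}.
\]
Table~\ref{tab} lists the subsystems that enter the thirteen generators not covered by \cite{die-ems:generalized}. In type $G_2$ the set $B_{\omega_2}$ has $6\cdot3\cdot2\cdot3$ elements, and \eqref{Em:eq} reads
\begin{align*}
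E_{\omega_2}={}&m_{\omega_2}+\bigl(4+\{a\}+2\{b\}+\{a/b\}\bigr)m_{\omega_1}\\
&+8+2\{a\}+4\{b\}+2\{a/b\}+\{ab\}+\{b^2\}+\{b^2/a\}.
\end{align*}
Here $\{z\}:=z+z^{-1}$, and $a$, $b$ are the values of $t$ on the long and short roots of $S$.

\begin{table}[hbt]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|l|}
\hline
$S^\vee$&$\omega$&$M$&type of $\{\alpha_*\mid\alpha\in R[\omega/d]\}$ for $d=2,\dots,M$\\ \hline\hline
$E_6$&$\omega_4$&3&$A_5A_1,\ A_2^3$\\ \hline
$E_7$&$\omega_3$&3&$D_6A_1,\ A_5A_2$\\
&$\omega_4$&4&$D_6A_1,\ A_5A_2,\ A_3^2A_1$\\
&$\omega_5$&3&$A_7,\ A_5A_2$\\ \hline
$E_8$&$\omega_2$&3&$D_8,\ A_8$\\
&$\omega_3$&4&$E_7A_1,\ A_8,\ A_7A_1$\\
&$\omega_4$&6&$E_7A_1,\ E_6A_2,\ A_7A_1,\ A_4^2,\ A_5A_2A_1$\\
&$\omega_5$&5&$D_8,\ A_8,\ D_5A_3,\ A_4^2$\\
&$\omega_6$&4&$D_8,\ E_6A_2,\ D_5A_3$\\
&$\omega_7$&3&$E_7A_1,\ E_6A_2$\\ \hline
$F_4$&$\omega_2$&4&$B_4,\ A_2^2,\ A_3A_1$\\
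&$\omega_3$&3&$C_3A_1,\ A_2^2$\\ \hline
$G_2$&$\omega_2$&3&$A_1^2,\ A_2$\\ \hline
\end{tabular}
\vspace{1ex}
\caption{The fundamental weights of $S^\vee$ that are not small, in the numbering of \cite{bou:groupes}. The table is not used in the proofs.}\label{tab}
\end{table}

We next check that Theorem~\ref{main:thm} contains \cite[Thm.~3.1]{die-ems:generalized}, which thereby acquires a classification-free proof.

\begin{proposition}[Small Weights]\label{small:prp}
Let $\omega$ be small. Then $\pi\mapsto(\nu,\eta):=(\pi(1),\eta_0)$ is a bijection from $B_\omega$ onto the set of pairs in $\Lambda(\omega)\times W\omega$ that lie in a common closed Weyl chamber, and
\begin{equation}\label{Usmall:eq}
U_\pi=\prod_{\substack{\alpha\in R_\nu\\ \ip{\alpha_*}{\eta}>0}}v_\alpha(e^\alpha)\prod_{\substack{\alpha\in R_\nu\\ \ip{\alpha_*}{\eta}=2}}v_\alpha(q_\alpha^{-1}e^{-\alpha}).
\end{equation}
Hence $D_\omega$ agrees term by term with the operator of \cite{die-ems:generalized}.
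\end{proposition}

\begin{proof}
The only possible break time in $(0,1)$ is $1/2$. By \eqref{X:eq}, a path amounts to two successive velocities $\eta,\eta'\in W\omega$ with $\eta-\eta'\in2\Gamma$, and then $\nu=(\eta+\eta')/2$. So the map is injective. For $\alpha\in R$, the integers $a=\ip{\alpha_*}{\eta}$ and $b=\ip{\alpha_*}{\eta'}$ have the same parity and lie in $[-2,2]$. Thus $ab<0$ forces $b=-a$. In particular $a$ and $a+b$ never have opposite signs, so $\eta$ and $\nu$ lie in a common closed chamber.

If $ab\geq0$, then $\ip{\alpha_*}{\pi(s)}$ is monotone and all $N_{\pm\alpha,k}(\pi)$ vanish. If $a=-b>0$, the nonzero ones are $N_{\alpha,0}(\pi)=1$ and, when $a=2$, also $N_{-\alpha,-1}(\pi)=1$. This proves \eqref{Usmall:eq}.

For surjectivity we may assume that $\eta=\omega$ and that $\nu\leq\omega$ is dominant. We must show that $2\nu-\omega\in W\omega$. The weight $\nu$ is small, since $\ip{\theta_*}{\nu}\leq\ip{\theta_*}{\omega}$. Let $\sigma$ be the sum of the roots in $\Phi:=\{\gamma\in S\mid\ip{\gamma}{\nu}=2\}$, and let $\beta\in S$ be simple, with reflection $r_\beta$. If $\ip{\beta}{\nu}=0$, then $r_\beta$ permutes $\Phi$, so $\ip{\sigma}{\beta^\vee}=0$. Otherwise $\ip{r_\beta\gamma}{\nu}\leq2$ gives $\ip{\gamma}{\beta^\vee}\geq0$ for all $\gamma\in\Phi$. So $\sigma$ is dominant, and $\ip{\sigma}{\omega}\geq\ip{\sigma}{\nu}=2|\Phi|$. This forces $\ip{\gamma}{\omega}=2$ for all $\gamma\in\Phi$. Consequently $|\ip{\alpha_*}{\nu-\omega/2}|\leq1$ for all $\alpha\in R$. As $\nu-\omega/2\equiv\omega/2\pmod\Gamma$, fact (F2) yields $\nu-\omega/2\in W(\omega/2)$.
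\end{proof}

For small $\omega$ it follows that $\epsilon_\pi$ is the product of $t_\alpha^{\ip{\alpha_*}{\eta}/2}$ over the $\alpha\in R_\nu\cap R^+$ with $|\ip{\alpha_*}{\eta}|=1$. (The factor $1/2$ in this exponent is missing in the arXiv version of \cite{die-ems:generalized}.)

The factor \eqref{Usmall:eq} involves only roots orthogonal to $\nu$, which is not true of $U_\pi$ in general. Also, the formula \eqref{Dm:eq} has signs. Neither feature can be avoided.

\begin{proposition}[Two Obstructions]\label{sharp:prp}
Let $\omega\in\Lambda^+$ and $t_\theta\notin q_\theta^{\Z}$. Suppose that $D=\sum_{\xi\in\Lambda(\omega)}Z_\xi V_\xi T_\xi$, with $Z_\xi\in\C(P)$ and $Z_\omega=1$, preserves $\C[P]^W$.
\begin{itemize}
\item[a)] If each $Z_\xi$ is a rational function of the $e^\alpha$, $\alpha\in R_\xi$, then $\omega$ is small.
\item[b)] If $D=D[m_\omega]$ and each $Z_\xi$ is a nonnegative linear combination of products of factors $v_{\alpha,k}$, then $\omega$ is minuscule.
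\end{itemize}
\end{proposition}

\begin{proof}
Assume $M\geq2$ and put $\nu:=\omega-\theta_*^\vee\in\Lambda(\omega)$. This vector is shorter than $\omega$. On the hyperplane $H\subset E$ given by $\ip{\theta_*}{x}=1-M$ we have $r_\theta(x+\omega)=x+\nu$. Fix a generic $x\in H$. Only $1$ and $r_\theta$ fix $\theta^\perp$ pointwise, so $x+\kappa\notin W(x+\omega)$ for all $\kappa\in\Lambda(\omega)\setminus\{\omega,\nu\}$. For each such $\kappa$ choose $h_\kappa\in\C[P]^W$ with $h_\kappa(x+\kappa)\neq h_\kappa(x+\omega)$, and put $F_\xi:=\prod_\kappa(T_\xi h_\kappa-T_\kappa h_\kappa)$. Then
\[
V_\omega F_\omega+Z_\nu V_\nu F_\nu=\sum_{\xi\in\Lambda(\omega)}Z_\xi V_\xi F_\xi\in\C[P],
\]
because the sum is a $\C[P]$-linear combination of images under $D$ of products of the $h_\kappa$. We have $F_\omega(x)\neq0$, and $V_\nu$ is regular at $x$ since $\ip{\theta_*}{\nu}=M-2$. On the other hand, the factor $v_{\theta,M-1}$ of $V_\omega$ has a pole at $x$, and no other factor vanishes there because $t_\theta\notin q_\theta^\Z$. So $Z_\nu$ is singular at generic points of $H$.

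a) The denominator of $Z_\nu$ can be taken constant in the direction $\nu$. For $M\geq3$ this direction is transversal to $H$, so the denominator cannot vanish identically on $H$. This is a contradiction.

b) Expand $Z_\xi$ as in Step (ii) of the appendix, and let $z_\xi$ be its constant term. Since $Z_\nu\neq0$, we have $z_\nu>0$. The computation in Step (ii) shows that $D$ has eigenvalues $\sum_\xi z_\xi e^\xi(\lambda+\rho)$. Hence $m_\omega=\sum_\xi z_\xi e^\xi$, which contradicts $\nu\notin W\omega$.
\end{proof}

Finally, the root system need not be reduced. Let $R=S=\{\pm e_i\pm e_j\ (i\neq j),\ \pm2e_i\}$, so that $P=\Gamma=\Z^n$. Take $a_k,b_k\in(0,1)$ depending only on $k\bmod2$. For the long roots $\alpha$, with $z=e^{\alpha/2}$, redefine
\begin{align*}
\Delta_\alpha&:=\frac{(z^2;q)_\infty}{\prod_{k=0,1}(a_kq^{k/2}z;q)_\infty(-b_kq^{k/2}z;q)_\infty},\\
v_{\alpha,k}&:=\frac{(1-a_kq^{k/2}z)(1+b_kq^{k/2}z)}{(a_kb_k)^{1/2}(1-q^kz^2)} .
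\end{align*}
With the dominance order of $BC_n$ on $P$, the $p_\lambda$ are now the Koornwinder polynomials \cite{koo:askey}.

\begin{theorem}[Koornwinder Polynomials]\label{koo:thm}
In this setting the operator \eqref{D:eq} satisfies \eqref{ev:eq} for all dominant $\omega,\lambda\in\Z^n$. For long $\alpha$, the parameter $t_\alpha$ is to be read as $a_kb_k$ in \eqref{E:eq} and as $(a_0b_0a_1b_1)^{1/2}$ in $\rho$.
\end{theorem}

The proof is at the end of the appendix. Explicit operators for the weights $\omega=e_1+\dots+e_r$ go back to \cite{die:commuting}.

\section{A positive Pieri formula}\label{sec4}
We return to reduced root systems. A hat marks the objects attached to the dual pair $(S^\vee,R^\vee)$, for which $P$ and $\Lambda$ exchange roles. Thus $\hat\rho=\frac12\sum_{\alpha\in R^+}\log_q(t_\alpha)\alpha^\vee$. Put
\[
P_\lambda:=p_\lambda/\hat V_\lambda(\rho)\quad(\lambda\in P^+),\qquad
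\hat P_\mu:=\hat p_\mu/V_\mu(\hat\rho)\quad(\mu\in\Lambda^+).
\]
Cherednik's duality theorem (\cite{che:evaluation}, \cite[Sec.~5.3]{mac:affine}; see \cite[Sec.~4]{die-ems:generalized} for these conventions) states that
\begin{equation}\label{duality:eq}
P_\lambda(\mu+\hat\rho)=\hat P_\mu(\lambda+\rho)\qquad(\lambda\in P^+,\ \mu\in\Lambda^+).
\end{equation}
It turns Theorem~\ref{main:thm} into a sum over paths confined to the dominant chamber, as in Littelmann's rule for Weyl characters \cite{lit:littlewood}.

\begin{theorem}[Pieri Formula]\label{pieri:thm}
For all $\lambda,\omega\in P^+$,
\begin{equation}\label{pieri:eq}
\hat E_\omega P_\lambda=\sum_{\substack{\pi\in\hat B_\omega\\ \lambda+\pi\subset\mathcal C}}\hat U_\pi(\lambda+\rho)\,\hat V_{\pi(1)}(\lambda+\rho)\,P_{\lambda+\pi(1)} .
\end{equation}
Every factor in every coefficient is finite and strictly positive. For $\kappa\in P^+$, the polynomial $P_\kappa$ occurs if and only if $\kappa-\lambda\in W\mu$ for some $\mu\in P^+$ with $\mu\leq\omega$.
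\end{theorem}

\begin{proof}
We exchange the two pairs and prove, for $\mu,\omega\in\Lambda^+$, the corresponding statements about
\begin{equation}\label{dualpieri:eq}
E_\omega\hat P_\mu=\sum_{\pi\in B_\omega,\ \mu+\pi\subset\mathcal C}(U_\pi V_{\pi(1)})(\mu+\hat\rho)\,\hat P_{\mu+\pi(1)} .
\end{equation}

\emph{Positivity.} We have $e^\beta(\hat\rho)=t_\beta$ for simple $\beta\in R$. The support of a positive root $\alpha$ contains a simple root of the same length, so $0<e^\alpha(\hat\rho)\leq t_\alpha$. At $\mu+\hat\rho$ the factors in \eqref{depart:eq} take the values $v_\alpha(z)$, where
\[
z=q_\alpha^h\,e^\alpha(\hat\rho),\qquad h=\ip{\alpha_*}{\mu+y_j}\in\Z .
\]
Suppose that $\mu+\pi\subset\mathcal C$. If $\alpha$ is positive, then $h\geq0$ and $0<z<1$. If $\alpha$ is negative, then $\ip{\alpha_*}{\mu+\pi(s)}$ is nonpositive and increases strictly just after $s_j$. Hence $h<0$ and $z>t_\alpha^{-1}$. In both cases $0<v_\alpha(z)<\infty$.

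\emph{The identity.} By the above, both sides of \eqref{dualpieri:eq} are continuous in $t$. We may therefore assume that $e^\alpha(\hat\rho)\notin q_\alpha^\Z$ for all $\alpha\in R$, so that no $v_{\alpha,k}$ has a pole at $\mu+\hat\rho$. If $\mu+\pi$ leaves $\mathcal C$, then $c_{-\beta,k}(\pi)\geq1$ for some simple $\beta$ and $k=\ip{\beta_*}{\mu}\geq0$. The product $U_\pi V_{\pi(1)}$ then contains $v_{-\beta,k}$, whose value at $\mu+\hat\rho$ is $v_\beta(t_\beta^{-1})=0$. Now evaluate \eqref{ev:eq} at $\mu+\hat\rho$, drop the vanishing terms, and apply \eqref{duality:eq}. This gives \eqref{dualpieri:eq} at every point of $\rho+P^+$, hence as an identity in $\C[\Lambda]$.

\emph{The support.} By Lemma~\ref{paths:lem}b), only shifts $\nu\in\Lambda(\omega)$ occur, and each such $\nu$ is the endpoint of some $\pi\in B_\omega$. Assume that $\mu+\nu$ is dominant. Define $\tilde\pi$ by letting $\mu+\tilde\pi(s)$ be the point of $\mathcal C$ in the $W$-orbit of $\mu+\pi(s)$. This path is continuous and runs from $0$ to $\nu$. It belongs to $B_\omega$, since $w\mu-\mu\in\Gamma$ for all $w\in W$. So $\hat P_{\mu+\nu}$ occurs with a positive coefficient.
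\end{proof}

For $\lambda=0$ the Pieri formula becomes
\[
\hat E_\omega=\sum_{\mu\in P^+,\,\mu\leq\omega}K_{\omega,\mu}\,p_\mu,\qquad
K_{\omega,\mu}:=\sum_{\substack{\pi\in\hat B_\omega,\ \pi\subset\mathcal C\\ \pi(1)=\mu}}\hat U_\pi(\rho)>0,
\]
with $K_{\omega,\omega}=1$. Inverting this unitriangular system extends \cite[Thm.~4.2]{die-ems:generalized} to all weights.

\begin{corollary}[Expansion of the Macdonald Polynomials]
For all $\omega\in P^+$,
\[
p_\omega=\sum_{\mu_1<\dots<\mu_r=\omega}(-1)^{r-1}\hat E_{\mu_1}\prod_{1\leq i<r}K_{\mu_{i+1},\mu_i},
\]
where the sum is over all chains in $P^+$ ending at $\omega$.
\end{corollary}

Multiplying by $P_\lambda$ and inserting \eqref{pieri:eq} likewise removes the smallness hypothesis from the Littlewood--Richardson type rule \cite[Thm.~4.3]{die-ems:generalized}. The resulting rule is an alternating sum, so it does not decide the signs of the structure constants.

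\appendix
\section{Proof of the diagonalization}\label{app}
We will use the relations $wT_y=T_{wy}w$ and $\overline{T_yf}=T_{-y}\overline f$, together with
\begin{equation}\label{cov:eq}
wv_{\alpha,k}=v_{w\alpha,k},\qquad
T_\nu v_{\alpha,k}=v_{\alpha,k+\ip{\alpha_*}{\nu}}\quad(\nu\in\Lambda),\qquad
\overline{v_{\alpha,k}}=v_{-\alpha,k}.
\end{equation}

\subsection{Step (i): Factorization and polynomiality}

\begin{proof}[Proof of Theorem~\ref{fact:thm}]
Since $R[s_j\omega]=R[\omega/d_j]$, the product in the definition of $\Sigma_{d_j}$ equals
\begin{equation}\label{G:eq}
G_j:=T_{-s_j\omega}\prod_{\substack{\alpha\in R[s_j\omega]\\ \ip{\alpha_*}{\omega}>0}}v_{\alpha,\ip{\alpha_*}{s_j\omega}} .
\end{equation}
It is $W_\omega$-invariant. Translations along $\omega$ preserve $W_\omega$-invariance, and $W_\omega\subset W[s_j\omega]$. So the right-hand side of \eqref{fact:eq} is well defined on $f\in\C[P]^W$.

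Expand it as a sum over coset representatives $w_j$ of $W[s_j\omega]/W_\omega$, $0\leq j<\ell$. Put $\sigma_{-1}:=1$ and
\[
\sigma_j:=w_0\cdots w_j,\qquad \eta_j:=\sigma_j\omega,\qquad y_j:=\sum_{0\leq i<j}(s_{i+1}-s_i)\eta_i .
\]
Moving the Weyl group elements to the right turns the corresponding term into
\[
\Bigl(\prod_{j=0}^{\ell-1}T_{y_j}\sigma_jG_j\Bigr)\,T_{y_\ell}f .
\]
By (F1) and induction, $y_j\equiv s_j\eta_{j-1}\equiv s_j\eta_j\pmod\Gamma$. Hence $W[y_j]=\sigma_{j-1}W[s_j\omega]\sigma_{j-1}^{-1}$, and $\eta_j$ runs exactly once through $W[y_j]\eta_{j-1}$ as $w_j$ varies. By Lemma~\ref{paths:lem}a), the terms are in bijection with $B_\omega$. Finally, $T_{y_j}\sigma_jT_{-s_j\omega}=T_{y_j-s_j\eta_j}\sigma_j$ with $y_j-s_j\eta_j\in\Gamma$. So \eqref{cov:eq} identifies $T_{y_j}\sigma_jG_j$ with the $j$th factor of \eqref{depart:eq}.
\end{proof}

\begin{proposition}\label{step1:prp}
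The operator $D_\omega$ preserves $\C[P]^W$.
\end{proposition}

\begin{proof}
Let $f\in\C[P]^{W_\omega}$, and let $\delta$ be the product of the $1-e^\alpha$ over $\alpha\in R[s_j\omega]\cap R^+$. Then $G_jf=g/\delta$ with $g\in\C[P]$, and
\[
\Sigma_{d_j}f=|W_\omega|^{-1}\sum_{w\in W[s_j\omega]}w(g/\delta).
\]
By Weyl's character formula for the root system $R[s_j\omega]$, whose coroots are integral on $P$, this sum lies in $\C[P]$. So each factor of \eqref{fact:eq} preserves $\C[P]^{W_\omega}$, and the leftmost factor $\Sigma_1$ produces a $W$-invariant.
\end{proof}

\subsection{Step (ii): Triangularity and leading coefficient}
Let $\mathcal A\subset\C(P)$ be the localization of $\C[P]$ at all $1-q_\alpha^ke^\alpha$ ($\alpha\in R$, $k\in\Z$). Expansion in geometric series embeds $\mathcal A$ in the ring of formal series $\sum f_\kappa e^\kappa$ supported in a finite union of cones $\kappa_0-Q^+$. The embedding commutes with the $T_\nu$, $\nu\in\Lambda$.

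\begin{proposition}\label{step2:prp}
For $\lambda\in P^+$ one has $D_\omega m_\lambda\in E_\omega(\lambda+\rho)m_\lambda+\mathcal M_{<\lambda}$.
\end{proposition}

\begin{proof}
For $\alpha\in R^+$, the expansion of $v_{\pm\alpha,k}$ is supported in $-Q^+$ and has constant term $t_\alpha^{\pm1/2}$. The constant terms of $U_\pi$ and $V_\nu$ are thus $\epsilon_\pi$ and $\prod_{\alpha\in R^+}t_\alpha^{\ip{\alpha_*}{\nu}/2}=q^{\ip{\nu}{\rho}}$. So $D_\omega m_\lambda$ is supported in $\lambda-Q^+$, and its coefficient of $e^\lambda$ is $\sum_\pi\epsilon_\pi q^{\ip{\pi(1)}{\lambda+\rho}}=E_\omega(\lambda+\rho)$. Now apply Proposition~\ref{step1:prp}.
\end{proof}

\subsection{Step (iii): Symmetry by time reversal}

\begin{proposition}\label{step3:prp}
For $f,g\in\C[P]^W$ one has $\ip{D_\omega f}{g}_\Delta=\ip{f}{D_\omega g}_\Delta$.
\end{proposition}

\begin{proof}
Assume first that each $t_\alpha$ is a positive integral power of $q_\alpha$, so that $\Delta_\alpha\in\C[P]$. Write $D_\omega=\sum_\nu A_\nu T_\nu$. We claim that
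\begin{equation}\label{balance:eq}
T_{-\nu}(A_\nu\Delta)=\overline{A_\nu}\,\Delta\qquad\text{in }\mathcal A .
\end{equation}

For $\pi\in B_\omega$ ending at $\nu$, put $\pi^*(s):=\nu-\pi(1-s)$. If $\pi(1-s)\in(1-s)\eta+\Gamma$ with $\eta\in W\omega$, then $\pi^*(s)\in s\eta+\Gamma$, because $\nu\in\omega+\Gamma=\eta+\Gamma$. So $\pi\mapsto\pi^*$ is an involution on the paths in $B_\omega$ ending at $\nu$. The inequality $\ip{\alpha_*}{\pi(s)}>k$ is equivalent to $\ip{-\alpha_*}{\pi^*(1-s)}>k-\ip{\alpha_*}{\nu}$. The same holds for the straight segment, which is its own reversal. Therefore $N_{\alpha,k}(\pi)=N_{-\alpha,k-\ip{\alpha_*}{\nu}}(\pi^*)$, and \eqref{cov:eq} gives
\begin{equation}\label{Urev:eq}
T_{-\nu}U_\pi=\overline{U_{\pi^*}} .
\end{equation}
Next, for $\ip{\alpha_*}{\nu}\geq0$ we have
\begin{equation}\label{shift:eq}
\Delta_\alpha\prod_{0\leq k<\ip{\alpha_*}{\nu}}v_{\alpha,k}=t_\alpha^{-\ip{\alpha_*}{\nu}/2}\,T_\nu\Delta_\alpha .
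\end{equation}
Split $\Delta=\Delta^+\Delta^0\Delta^-$ according to the sign of $\ip{\alpha_*}{\nu}$. Then $V_\nu\Delta=c\,(T_\nu\Delta^+)\Delta^0\Delta^-$ with $c>0$, whence
\[
T_{-\nu}(V_\nu\Delta)=c\,\Delta^+\Delta^0\,(T_{-\nu}\Delta^-)=\overline{V_\nu\Delta}=\overline{V_\nu}\,\Delta .
\]
Multiplying by \eqref{Urev:eq} and summing over $\pi$ proves \eqref{balance:eq}.

For $h\in\mathcal A$, let $\operatorname{CT}h$ be the coefficient of $e^0$ in the expansion of Step (ii). This functional is invariant under the $T_\nu$ and agrees with $\int$ on $\C[P]$. Since $D_\omega f$ and $D_\omega g$ lie in $\C[P]$, we obtain
\begin{align*}
|W|\ip{D_\omega f}{g}_\Delta
&=\sum_\nu\operatorname{CT}\bigl(A_\nu\Delta\,(T_\nu f)\,\overline g\bigr)
=\sum_\nu\operatorname{CT}\bigl(T_{-\nu}(A_\nu\Delta)\,f\,\overline{T_\nu g}\bigr)\\
&=\operatorname{CT}\bigl(f\,\overline{D_\omega g}\,\Delta\bigr)=|W|\ip{f}{D_\omega g}_\Delta .
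\end{align*}

Now let $t$ be general. By the expansion in Step (ii), the coefficients of $D_\omega m_\lambda$ are real Laurent polynomials in the variables $t_\alpha^{1/2}$, one for each root length. The integrals $\int m_\lambda\overline{m_\mu}\Delta$ are holomorphic for $|t_\alpha|<1$. After multiplication by a monomial, the difference $\ip{D_\omega m_\lambda}{m_\mu}_\Delta-\ip{m_\lambda}{D_\omega m_\mu}_\Delta$ thus extends holomorphically to the unit polydisc in the $t_\alpha^{1/2}$. It vanishes on a product of sequences tending to $0$, hence identically.
\end{proof}

\subsection{The nonreduced case}

\begin{proof}[Proof of Theorem~\ref{koo:thm}]
For $\alpha$ long and $\nu\in\Gamma$ the integer $\ip{\alpha}{\nu}$ is even. So \eqref{cov:eq} and \eqref{shift:eq} remain valid for $\nu\in\Gamma$, with $t_\alpha=(a_0b_0a_1b_1)^{1/2}$ in \eqref{shift:eq}. No other $\nu$ are needed, since $\Lambda(\omega)\subset\Gamma$.

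In Step (i), define the $j$th symmetrizer by means of the factor \eqref{G:eq}. Its denominator is the same as before and its numerator lies in $\C[P]$, so both proofs apply. In Step (ii), replace $Q^+$ by the cone spanned by the positive roots of $BC_n$. For long $\alpha\in R^+$, the constant term of $v_{\pm\alpha,k}$ is now $(a_kb_k)^{\pm1/2}$, which gives the stated $\epsilon_\pi$ and $\rho$. In Step (iii), the $\Delta_\alpha$ lie in $\C[P]$ when all parameters are positive integral powers of $q$, and the analytic continuation takes place in the square roots of these parameters. Eq.~\eqref{ev:eq} then follows as in the proof of Theorem~\ref{main:thm}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bou:groupes} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4--6}, Hermann, Paris, 1968.

\bibitem{bfn:coulomb} A. Braverman, M. Finkelberg, and H. Nakajima, \emph{Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian}, with appendices by the authors and J. Kamnitzer, R. Kodera, B. Webster, and A. Weekes, arXiv:1604.03625.

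\bibitem{che:double} I. Cherednik, \emph{Double affine Hecke algebras and Macdonald's conjectures}, Ann. of Math. \textbf{141} (1995), 191--216.

\bibitem{che:evaluation} I. Cherednik, \emph{Macdonald's evaluation conjectures and difference Fourier transform}, Invent. Math. \textbf{122} (1995), 119--145.

\bibitem{die:commuting} J.F. van Diejen, \emph{Commuting difference operators with polynomial eigenfunctions}, Compositio Math. \textbf{95} (1995), 183--233.

\bibitem{die-ems:generalized} J.F. van Diejen and E. Emsiz, \emph{A generalized Macdonald operator}, Int. Math. Res. Not. (2011); arXiv:1009.4486.

\bibitem{die-ems:pieri} J.F. van Diejen and E. Emsiz, \emph{Pieri formulas for Macdonald's spherical functions and polynomials}, Math. Z. \textbf{269} (2011); arXiv:1009.4482.

\bibitem{die-ito:difference} J.F. van Diejen and M. Ito, \emph{Difference equations and Pieri formulas for $G_2$ type Macdonald polynomials and integrability}, Lett. Math. Phys. \textbf{86} (2008), 229--248.

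\bibitem{gau-lit:one-skeleton} S. Gaussent and P. Littelmann, \emph{One-skeleton galleries, the path model and a generalization of Macdonald's formula for Hall--Littlewood polynomials}, arXiv:1004.0066.

\bibitem{klm:triangle} M. Kapovich, B. Leeb, and J.J. Millson, \emph{The generalized triangle inequalities in symmetric spaces and buildings with applications to algebra}, arXiv:math/0210256.

\bibitem{kap-mil:path} M. Kapovich and J.J. Millson, \emph{A path model for geodesics in Euclidean buildings and its applications to representation theory}, arXiv:math/0411182.

\bibitem{koo:askey} T.H. Koornwinder, \emph{Askey--Wilson polynomials for root systems of type $BC$}, Contemp. Math. \textbf{138} (1992), 189--204.

\bibitem{lit:littlewood} P. Littelmann, \emph{A Littlewood--Richardson rule for symmetrizable Kac--Moody algebras}, Invent. Math. \textbf{116} (1994), 329--346.

\bibitem{mac:orthogonal} I.G. Macdonald, \emph{Orthogonal polynomials associated with root systems}, S\'em. Lothar. Combin. \textbf{45} (2000/01), Art. B45a.

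\bibitem{mac:affine} I.G. Macdonald, \emph{Affine Hecke Algebras and Orthogonal Polynomials}, Cambridge University Press, Cambridge, 2003.

\bibitem{ram-yip:combinatorial} A. Ram and M. Yip, \emph{A combinatorial formula for Macdonald polynomials}, Adv. Math. \textbf{226} (2011); arXiv:0803.1146.

\bibitem{sswx:quivers} Y. Shen, C. Su, Z. Wang, and R. Xiong, \emph{Quivers with involutions and shifted affine iquantum groups via Coulomb branches}, arXiv:2610.32400.

\bibitem{web:koszul} B. Webster, \emph{Koszul duality between Higgs and Coulomb categories $\mathcal O$}, arXiv:1611.06541.

\bibitem{yip:littlewood} M. Yip, \emph{A Littlewood--Richardson rule for Macdonald polynomials}, Math. Z. \textbf{272} (2012); arXiv:1010.0722.

\end{thebibliography}

\end{document}
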